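\documentclass[aps,prd,10pt,notitlepage,oneside,nobibnotes,nofootinbib,centertags]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\de}{\textsc{de}}
\newcommand{\neff}{n_\mathrm{eff}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Exact Scalar Action under 4D Isotropic Cut-off and Dark Energy from its Lindblad Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The oscillator action proposed by Aynbund and Kiselev for isotropic scalar fluctuations is obtained as an exact identity, and their problem of deriving the dark energy equation of state from a Lindblad equation is solved for one-quantum exchange. A cooling thermal environment cannot give $w>-1$ while the vacuum probability is below $1-\ee^{-m/T_i}$, whatever the rates, and this threshold is sharp. An amplifying environment gives a closed-form density that crosses $w=-1$ once, in the direction preferred by DESI. We determine exactly which pairs $(w_0,w_a)$ with $w_0>-1$ arise at constant rates.
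\end{abstract}

\maketitle

\section{Introduction}

Baryon acoustic oscillations measured by DESI \cite{DR1,DR2}, combined with the microwave background and supernovae, favour a dark energy whose equation of state
$$
 w=p_\de/\rho_\de\approx w_0+w_a(1-a)
$$
was below $-1$ in the past and is above $-1$ today. With recalibrated supernovae the preference over a cosmological constant is $3.2\sigma$, at \cite{Dovekie}
\begin{equation}\label{data}
 w_0=-0.803\pm0.054,\qquad w_a=-0.72\pm0.21 .
\end{equation}

Aynbund and Kiselev \cite{AK25}, following \cite{Kiselev,BK,AK24}, connect both the small scale of dark energy and its evolution with a single oscillator. They argue that 4D isotropic fluctuations of a scalar field of mass $m$ with a cut-off $\Lambda$ have the action
\begin{equation}\label{AKaction}
 S=\frac1{\Lambda^3}\int\dd\tau\,\frac12\big(\dot\chi^2-m^2\chi^2\big),
\end{equation}
and they identify dark energy with the ground-state part of its density matrix $\hat\rho$,
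\begin{equation}\label{post}
 \rho_\de=W\rho^\mathrm{bare},\qquad W=\langle0|\hat\rho|0\rangle=\ee^{-\neff},\qquad \rho^\mathrm{bare}=\mathrm{const}>0 .
\end{equation}
A coherent state with about $250$ quanta then reduces the inflationary scale to the observed one. If $\rho_\de$ is conserved separately, then
\begin{equation}\label{eos}
 3H(1+w)=\dot n_\mathrm{eff},\qquad w_0=-1+\tfrac13n',\qquad w_a=-\tfrac13n'',
\end{equation}
where $n'$ and $n''$ are the present first and second derivatives of $\neff$ with respect to $\ln a$.

Two steps of this scheme are incomplete. The action (\ref{AKaction}) is reached in \cite{AK25} by treating the mean cube of the momentum as a constant, although it depends on the field. More importantly, $n'$ and $n''$ are taken from the data, and their derivation from a Lindblad equation \cite{Lindblad,GKS} is posed as a problem. We know of no later solution. The recent dissipative model of \cite{CDD} uses a different mechanism, in which classical quintessence loses energy to dark matter and the crossing of $w=-1$ is only apparent.

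In the present paper we supply both steps. Section~\ref{sec:action} gives the exact reduction, shows that it has a unique quantization, and shows that it cannot be extended to a quartic interaction. Sections~\ref{sec:lind} and~\ref{sec:stat} contain the main results: a sharp obstruction for thermal environments, the density $\rho_\de(t)$ for an amplifying environment, and a necessary and sufficient condition on $(w_0,w_a)$. We adopt (\ref{post}) and (\ref{eos}) as hypotheses, together with a coherent initial state, and we let the oscillator evolve in cosmic time $t$.

Several tools are classical. The transform in Section~\ref{sec:action} is the radial form of the Plancherel formula for the Radon transform \cite{Helgason}. Preservation of unimodality by birth--death chains goes back to \cite{KM,KK}, see also \cite{DLP}; we prove the time-dependent version that we need. The photon statistics of a linear amplifier are known from \cite{Kendall,STT}. What is new is the cooling bound and the cosmological conclusions drawn with these tools.

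\section{Deriving the exact action}\label{sec:action}

Let $\phi$ be a real, square-integrable, $O(4)$-invariant field in Euclidean space. Its Fourier transform is a real function $\Phi(k)$ of $k=|k_\textsc{e}|$, and the cut-off requires $\Phi(k)=0$ for $k>\Lambda$. For any kernel $K\ge0$,
$$
 \int\dd^4x\,\phi\,K(-\Delta)\phi=\frac1{8\pi^2}\int_0^\Lambda\dd k\,k^3K(k^2)\,\Phi^2(k).
$$
For $K=k^2+m^2$ the mean of $k^3$ with the weight $K\Phi^2$ takes every value in $(0,\Lambda^3)$ as $\Phi$ varies, so it cannot be absorbed into the cut-off. It can be absorbed into the field. Define
\begin{equation}\label{map}
 \chi(\tau)=\int_0^\Lambda\dd k\,h(k)\cos k\tau,\qquad h(k)=\frac{\Lambda^{3/2}}{2\pi^{3/2}}\,k^{3/2}\,\Phi(k).
\end{equation}
This maps the isotropic fields one-to-one onto the even square-integrable functions with frequencies $|k|\le\Lambda$. The Parseval relation $\int_0^\infty\chi^2\dd\tau=\frac\pi2\int h^2\dd k$ gives
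$$
 \int\dd^4x\,\phi\,K(-\Delta)\phi=\frac1{\Lambda^3}\int_0^\infty\dd\tau\,\chi\,K\big({-\partial_\tau^2}\big)\chi
$$
for every $K$, which also covers smooth cut-off profiles. In particular,
\begin{equation}\label{exact}
 \int\dd^4x\,\frac12\big((\nabla\phi)^2+m^2\phi^2\big)=\frac1{\Lambda^3}\int_0^\infty\dd\tau\,\frac12\big(\chi'^2+m^2\chi^2\big).
\end{equation}
This is the Euclidean form of (\ref{AKaction}), with no averaging and no change of $\Lambda$.

By isotropy $\int\partial_\mu\phi\,\partial_\nu\phi=\frac14\delta_{\mu\nu}\int(\nabla\phi)^2$. Hence the Euclidean stress tensor satisfies
\begin{equation}\label{stress}
 \int\dd^4x\,\Big[\partial_\mu\phi\,\partial_\nu\phi-\tfrac12\delta_{\mu\nu}\big((\nabla\phi)^2+m^2\phi^2\big)\Big]
 =-\frac{\delta_{\mu\nu}}{\Lambda^3}\int_0^\infty\dd\tau\,\varepsilon,\qquad \varepsilon=\tfrac14\chi'^2+\tfrac12m^2\chi^2 .
\end{equation}
With $\delta_{\mu\nu}\to-g_{\mu\nu}$ and $\chi'^2\to-\dot\chi^2$ this is the substitution rule of \cite{AK25}, which therefore holds exactly under the integral sign.

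We turn to quantization, with $m>0$. The action (\ref{exact}) equals $\frac{\pi}{4\Lambda^3}\int(k^2+m^2)h^2\dd k$, so its Gaussian measure has the covariance
$$
 \langle\chi(\tau)\chi(\tau')\rangle=C(\tau-\tau')+C(\tau+\tau'),\qquad
 C(\tau)=\frac{\Lambda^3}{\pi}\int_0^\Lambda\frac{\cos k\tau}{k^2+m^2}\,\dd k .
$$
The second term and its derivatives vanish far from the centre of symmetry. There
\begin{equation}\label{bare}
 \langle\varepsilon\rangle\to\frac{\Lambda^3}{4\pi}\Big(\Lambda+m\arctan\frac\Lambda m\Big)
 =\frac{\Lambda^4}{4\pi}+\frac{m\Lambda^3}{8}-\frac{m\Lambda^3}{4\pi}\arctan\frac m\Lambda ,
\end{equation}
which stays positive as $m\to0$.

A stationary covariance comes from a Hilbert space with a positive Hamiltonian only if it is reflection positive. A continuous, decaying, reflection-positive covariance has the spectral representation $\int_{M>0}\ee^{-M|\tau|}\dd\varsigma(M)$ with a finite measure $\varsigma\ge0$ \cite{GJ}. Its Fourier transform $\int2M\,\dd\varsigma/(k^2+M^2)$ is real-analytic for $k>0$. If this transform equals $\Lambda^3/(k^2+m^2)$ for $0<k<\Lambda$, it does so for all $k>0$, and the covariance is $\Lambda^3\ee^{-m|\tau|}/2m$.

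Thus $C$ itself is not reflection positive, and \emph{the ordinary oscillator of frequency $m$ is the only stationary Gaussian quantum theory with decaying correlations that agrees with $C$ below the cut-off}. Its ground state gives the value $m\Lambda^3/8$ of \cite{AK25,AK24}, which is the middle term of (\ref{bare}). Which of the two values is used for $\rho^\mathrm{bare}$ does not matter below, since the constant drops out of (\ref{eos}).

Finally, \emph{the reduction cannot be extended to a quartic interaction}. Suppose that some correspondence $\chi\mapsto\phi$, linear or not, gave $\int(\nabla\phi)^2=c_1\int\chi'^2$ and $\int\phi^4=c_2\int\chi^4$ with constants $c_{1,2}>0$. The Sobolev inequality in four dimensions, $\int\phi^4\le c\,\big(\int(\nabla\phi)^2\big)^2$, would imply $\int\chi^4\le\mathrm{const}\cdot\big(\int\chi'^2\big)^2$. The dilation $\chi(\tau)\to\chi(\tau/L)$ with $L>1$ respects the cut-off. It multiplies the left side by $L$ and the right side by $L^{-2}$, which is a contradiction at large $L$.

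\section{Solving the Lindblad equation}\label{sec:lind}

Let the oscillator, with levels $|j\rangle$, exchange one quantum at a time with an environment:
\begin{gather}
 \dot{\hat\rho}=-\mathrm i\,[m\hat\jmath,\hat\rho]+\sum_\pm\Big(L_\pm\hat\rho L_\pm^\dagger-\tfrac12\{L_\pm^\dagger L_\pm,\hat\rho\}\Big),\label{lind}\\
 L_-=\sum_j\sqrt{\mu_j}\;|j\rangle\langle j+1|,\qquad L_+=\sum_j\sqrt{q\mu_j}\;|j+1\rangle\langle j| .\nonumber
\end{gather}
The rates $\mu_j(t)\ge0$ and the ratio $q(t)>0$ are arbitrary continuous functions, subject only to $\mu_j\le\mathrm{const}\cdot(j+1)$ on bounded time intervals. An environment at temperature $T$ has $q=\ee^{-m/T}$, so $q<1$ is thermal and $q>1$ is inverted. A weak coupling linear in $\chi$ leads to (\ref{lind}) with $\mu_j\propto j+1$ \cite{Davies}. The populations $P_j=\langle j|\hat\rho|j\rangle$ obey
\begin{equation}\label{pauli}
 \dot P_j=J_j-J_{j-1},\qquad J_j=\mu_j(P_{j+1}-qP_j),\qquad J_{-1}=0 .
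\end{equation}
We have $W=P_0$, and $w>-1$ is equivalent to $J_0<0$. The initial coherent state has $P_j(0)=\ee^{-n_i}n_i^j/j!$ with $n_i>0$.

\subsection{Arbitrary rates}

Assume that $q$ is constant, or that it is non-increasing with $q_i=q(0)<1$. We compare $P_j$ with the solution $R_j$ of (\ref{pauli}) that starts from $R_j(0)=q_i^{\,j}$. Put
$$
 f_j=P_j/R_j,\qquad d_j=f_{j+1}-f_j,\qquad D_j=R_{j+1}-qR_j .
$$
Call $f$ unimodal if no negative $d_j$ is followed, at a larger index, by a positive one. We claim that the evolution preserves each of the following properties:
\begin{equation}\label{inv}
 \text{(i) all } D_j\ge0;\qquad \text{(ii) $f$ is unimodal};\qquad \text{(iii) $f$ is non-increasing}.
\end{equation}

First truncate the chain at a level $L$ by setting $\mu_L=0$. The finite linear system is the limit of its Euler scheme, in which the links $(j,j+1)$ are updated one at a time. An elementary step is
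$$
 P_j\to(1-\delta q)P_j+\delta P_{j+1},\qquad P_{j+1}\to\delta qP_j+(1-\delta)P_{j+1},
$$
and likewise for $R$. Here $\delta=\mu_j\Delta t$ is so small that $\delta(1+q)<1$.

Under this step
$$
 D_{j-1}\to D_{j-1}+\delta D_j,\qquad D_j\to\big(1-\delta(1+q)\big)D_j,\qquad D_{j+1}\to D_{j+1}+\delta qD_j .
$$
Lowering $q$ between steps only increases the $D_j$. This proves (i) for the scheme.

The same step sends $f_j\to f_j+\alpha d_j$ and $f_{j+1}\to f_j+\beta d_j$, where
$$
 \alpha=\frac{\delta R_{j+1}}{(1-\delta q)R_j+\delta R_{j+1}},\qquad
 \beta=\frac{(1-\delta)R_{j+1}}{\delta qR_j+(1-\delta)R_{j+1}} .
$$
Both numbers lie in $[0,1]$, and $\beta-\alpha$ has the sign of $(1-\delta)(1-\delta q)-\delta^2q=1-\delta(1+q)>0$. So
$$
 d_{j-1}\to d_{j-1}+\alpha d_j,\qquad d_j\to(\beta-\alpha)d_j,\qquad d_{j+1}\to d_{j+1}+(1-\beta)d_j ,
$$
with non-negative coefficients, which proves (iii).

For (ii), let $f$ be unimodal and $d_j>0$. All differences with index at most $j$ are non-negative and remain so. Among the others only $d_{j+1}$ changes, and it does not decrease. A negative difference followed by a positive one would therefore have existed before the step. The case $d_j<0$ is the mirror image, and $d_j=0$ changes nothing.

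It remains to take limits. The properties (\ref{inv}) survive pointwise limits as long as $R_j$ stays positive, and $R_j(t)\ge R_j(0)\exp[-\int_0^t(\mu_{j-1}+q\mu_j)\,\dd t']$ uniformly in $L>j$. Rates that grow at most linearly do not allow escape to infinity in finite time. The truncated and the full chains coincide until the level $L+1$ is reached, so for summable data the truncated solutions converge as $L\to\infty$ and the total mass is conserved. This applies to $P$, and to $R$ when $q_i<1$. For constant $q$ one simply has $R_j=q^j$ for every $L$. The claim is proved.

Property (i) holds at $t=0$. So does (ii), because $f_{j+1}/f_j=n_i/[(j+1)q_i]$ decreases with $j$. Both therefore hold at all times.

\subsection{Linear coupling}

Now let $\mu_j=(j+1)\gamma_-$ and $q=\gamma_+/\gamma_-$, with arbitrary loss and gain rates $\gamma_\mp(t)>0$, and put $\kappa=\gamma_+-\gamma_-$. By (\ref{pauli}), the function $G(\zeta)=\sum_jP_j(1-\zeta)^j$ satisfies
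$$
 \partial_tG=\zeta\big[(\kappa-\gamma_+\zeta)\,\partial_\zeta G-\gamma_+G\big],\qquad G|_{t=0}=\ee^{-n_i\zeta}.
$$
Substitution shows that the solution is the generating function of a displaced thermal state,
$$
 G=\frac1{1+\nu\zeta}\exp\Big({-\frac{s\zeta}{1+\nu\zeta}}\Big),\qquad \dot\nu=\kappa\nu+\gamma_+,\qquad \dot s=\kappa s,
$$
with $\nu(0)=0$ and $s(0)=n_i$. The mean number of quanta is $\langle\hat\jmath\rangle=\nu+s$. Set $\theta=1/(1+\nu)$ and $\sigma=s\theta>0$. Evaluating $G$ and $\partial_\zeta G$ at $\zeta=1$ gives
\begin{equation}\label{Wlin}
 W=\theta\,\ee^{-\sigma},\qquad \frac{P_1}{P_0}=1+W\ee^\sigma(\sigma-1),\qquad \dot n_\mathrm{eff}=\gamma_+-\gamma_-\frac{P_1}{P_0},
\end{equation}
while $\dot\theta=-\theta(\kappa+\gamma_-\theta)$ and $\dot\sigma=-\gamma_-\theta\sigma$.

For constant rates introduce
$$
 g=\frac{\gamma_+}{n_i},\qquad X_i=\frac{\gamma_-}{g},\qquad A=n_i-X_i,\qquad X=X_i\theta ,
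$$
so that $\kappa=gA$ and $\gamma_-\theta=gX$. Then
\begin{equation}\label{X}
 \dot X=-gX(A+X),\qquad\text{whence}\qquad 1+\frac AX=\Big(1+\frac A{X_i}\Big)\ee^{\kappa t}.
\end{equation}
The functions $\sigma$ and $A+X$ solve the same linear equation and both start at $n_i$, so $\sigma=A+X$. We arrive at
\begin{gather}
 \neff=A+X+\ln(X_i/X),\label{n0}\\
 \dot n_\mathrm{eff}=g\,(A+X)(1-X),\qquad \ddot n_\mathrm{eff}=g^2X(A+X)(A-1+2X).\label{n12}
\end{gather}

\section{Deductions for dark energy}\label{sec:stat}

\textbf{First statement.} \emph{For arbitrary rates $\mu_j(t)$ and any constant $q$, once $w>-1$ it never returns below $-1$. The only possible crossing is from phantom to quintessence behaviour.}

Indeed, here $R_j=q^j$, and $w>-1$ implies $f_1<f_0$. By unimodality $f$ is then non-increasing. By (iii) it remains so, and $J_0\le0$ at all later times.

\medskip
\textbf{Second statement.} \emph{For arbitrary rates $\mu_j(t)$ and a positive temperature that does not increase from its initial value $T_i$,}
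\begin{equation}\label{nogo}
 w(t)>-1\quad\Longrightarrow\quad \frac{\rho_\de(t)}{\rho^\mathrm{bare}}>1-\ee^{-m/T_i},
\end{equation}
\emph{and the constant on the right cannot be raised. For linear coupling with any history of $\gamma_\pm(t)$,}
\begin{equation}\label{inst}
 3H(1+w)\le\gamma_+-(1-W)\gamma_- .
\end{equation}

To prove (\ref{nogo}), note that $w>-1$ means $P_1<qP_0$, whereas $R_1\ge qR_0$ by (i). Hence $f_1<f_0$, and $f$ is non-increasing by (ii). Also $\dot R_0=\mu_0D_0\ge0$, so $R_0\ge1$ and $f_0\le W$. Since $\sum_jR_j=1/(1-q_i)$ is conserved,
$$
 1=\sum_jf_jR_j<\frac{f_0}{1-q_i}\le\frac W{1-q_i}.
$$

For sharpness take linear coupling with constant rates, $q<1$, and $n_i=bq/(1-q)$ with $1-q<b<1$. Then $A=-b$, and $X$ falls from $X_i=b/(1-q)>1$ towards $b<1$. By (\ref{n0}) and (\ref{n12}), $w$ exceeds $-1$ after $X=1$, where $W=(1-q)\,\ee^{b-1}/b$. This value tends to $1-q$ as $b\to1$.

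The bound (\ref{inst}) follows from (\ref{Wlin}) and $\ee^\sigma(\sigma-1)\ge-1$. This completes the proof.

At $\neff=250$, (\ref{nogo}) demands $T_i>10^{108}m$. For linear coupling, (\ref{inst}) demands the same of the present temperature, unless the environment is inverted. Thus no thermal environment of this class at a physical temperature can give both the suppression of $\rho_\de$ and $w_0>-1$.

The first statement and (\ref{nogo}) use the initial state only through (ii), so they also hold for every log-concave initial distribution with $P_0>0$. The other hypotheses of (\ref{nogo}) are needed. A direct thermal link between the levels $0$ and $j$, with $n_i^j/j!<q^j$, lowers $W$ from the start. If only $\mu_0$ is non-zero, heating after equilibration lowers $W$ although $W\le(1+n_i)\ee^{-n_i}$.

\medskip
\textbf{Third statement.} \emph{For linear coupling with constant rates,}
\begin{equation}\label{law}
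 \rho_\de=\rho_*\,X\ee^{1-X},\qquad w=-1+\frac{g}{3H}\,(A+X)(1-X),\qquad \rho_*=\rho^\mathrm{bare}\,\frac{\ee^{-A-1}}{X_i},
\end{equation}
\emph{with $X(t)$ given by (\ref{X}). The line $w=-1$ is crossed, exactly once, if and only if}
\begin{equation}\label{window}
 \gamma_+/n_i<\gamma_-<\gamma_+\,(1+1/n_i).
\end{equation}

The formulas restate (\ref{n0}) and (\ref{n12}). Since $A+X=\sigma>0$, the function $X$ decreases strictly from $X_i$ to $\max(0,-A)$. It passes through $1$ precisely when $1<X_i<n_i+1$, which is (\ref{window}).

Let $t_c$ be the time of crossing. As $A\to\infty$ at fixed $\kappa$, eq.~(\ref{X}) gives $X\to\ee^{-\kappa(t-t_c)}$, and the density takes the shape of a Gumbel distribution in cosmic time:
\begin{equation}\label{gumbel}
 \rho_\de=\rho_*\exp\big[1-\kappa(t-t_c)-\ee^{-\kappa(t-t_c)}\big],\qquad
 w=-1+\frac{\kappa}{3H}\big(1-\ee^{-\kappa(t-t_c)}\big).
\end{equation}
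The large number $A\approx\neff$ sets only the scale $\rho_*$. The shape has two parameters, as many as the $w_0w_a$ model.

\medskip
Next consider a flat universe of dust and dark energy, with present fractions $\Omega_m$ and $\Omega_\de=1-\Omega_m$ in $(0,1)$. It starts from $a=0$ at $t=0$, when the oscillator is coherent.

\medskip
\textbf{Fourth statement.} \emph{Let the coupling be linear with constant rates. Suppose that today $w_0>-1$ and $\langle\hat\jmath\rangle<\ee^{\neff-2}-1$. Then $\gamma_+>\gamma_-$ and}
\begin{equation}\label{wedge}
 w_a<-\tfrac32\,(1+w_0)\,(1+w_0\Omega_\de).
\end{equation}
\emph{Conversely, every pair with $w_0>-1$ that obeys (\ref{wedge}) is produced by such a solution, for any $H_0$ and any sufficiently large present value of $\neff$.}

The restriction on $\langle\hat\jmath\rangle$ only excludes states with more than about $10^{107}$ quanta when $\neff=250$.

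For the proof, use $-\dot H/H^2=\frac32(1+w_0\Omega_\de)$ at the present time $t_0$, and define
$$
 u\equiv\frac{\ddot n_\mathrm{eff}}{H_0^2}=n''-\tfrac32(1+w_0\Omega_\de)\,n' .
$$
By (\ref{eos}), the inequality (\ref{wedge}) says that $u>0$. The restriction on $\langle\hat\jmath\rangle$ gives $\sigma=\neff-\ln(1+\nu)>2$, and $w_0>-1$ gives $X_0\equiv X(t_0)<1$. Hence $A=\sigma-X_0>1$. Then $\kappa=gA>0$, and $u>0$ by (\ref{n12}).

For the converse, fix $n'>0$ and $u>0$, and choose $A>1$. Eqs.~(\ref{n12}) require
\begin{equation}\label{invert}
 \frac{u}{n'^2}=\frac{X_0}{(1-X_0)^2}\cdot\frac{A-1+2X_0}{A+X_0},\qquad
 \frac g{H_0}=\frac{n'}{(A+X_0)(1-X_0)} .
\end{equation}
Both factors in the first equation increase on $0<X_0<1$, and their product runs from $0$ to $\infty$. So $X_0$ and $g$ exist, are unique, and depend continuously on $A$. The second factor lies between $1-1/A$ and $1$. Therefore
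\begin{equation}\label{kbound}
 X_0>X_*,\qquad \frac{\kappa}{H_0}<\frac{n'}{1-X_0}<\frac12\Big(n'+\sqrt{n'^2+\frac{4uA}{A-1}}\,\Big),
\end{equation}
and as $A\to\infty$
\begin{equation}\label{limit}
 \frac\kappa{H_0}\to\kappa_*=\frac12\Big(n'+\sqrt{n'^2+4u}\,\Big),\qquad X_0\to X_*=1-\frac{n'}{\kappa_*}.
\end{equation}

Now integrate backwards from today. In terms of $y=a^{3/2}$ the Friedmann equation is
\begin{equation}\label{fried}
 \dot y=\tfrac32H_0\sqrt{\Omega_m+\Omega_\de F(t)\,y^2},\qquad F=\frac{X\ee^{-X}}{X_0\ee^{-X_0}} .
\end{equation}
By (\ref{X}), $X$ stays finite for look-back times below $\kappa^{-1}\ln(1+A/X_0)$, which tends to infinity with $A$. Since $F>0$, for large $A$ the function $y$ reaches zero first, after a look-back time $t_0\le2/(3H_0\sqrt{\Omega_m})$. It does so with non-zero slope, so $t_0$ is continuous in $A$.

The value $X_i$ at that moment is continuous and bounded for large $A$. The choice
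$$
 n_i=A+X_i,\qquad \gamma_+=g\,n_i,\qquad \gamma_-=gX_i
$$
gives the required solution. By (\ref{n0}) its present $\neff$ equals $A+O(1)$ and is continuous in $A$, so it takes every sufficiently large value. Finally, $\langle\hat\jmath\rangle<(1+\sigma)X_i/X_0=O(A)$ obeys the restriction. This completes the proof.

\medskip
Table~\ref{tab} evaluates (\ref{wedge}) and (\ref{limit}) at published central values, all of which satisfy (\ref{wedge}). The range for the crossing redshift $z_c$ follows from $H_0(t_0-t_c)=-\kappa_*^{-1}\ln X_*$. Between $t_c$ and $t_0$ one has $1\le F\le\ee^{X_*-1}/X_*$, so $y$ lies between the elementary solutions of (\ref{fried}) with $F$ held at these two constants.

\begin{table}[h]
\caption{\label{tab}Parameters of the law (\ref{gumbel}) at $\Omega_m=0.31$. As in \cite{AK25}, the fitted $w_0$ and $w_a$ are read as the present value and slope of $w$. Each data set includes the microwave background.}
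\begin{ruledtabular}
\begin{tabular}{lcccccc}
Data & $w_0$ & $w_a$ & Bound (\ref{wedge}) & $\kappa_*$ & $X_*$ & $z_c$\\ \hline
DR1, Pantheon+ \cite{DR1} & $-0.827$ & $-0.75$ & $-0.11$ & $1.67$ & $0.69$ & $0.26$--$0.28$\\
DR2, Pantheon+ \cite{DR2} & $-0.838$ & $-0.62$ & $-0.10$ & $1.51$ & $0.68$ & $0.31$--$0.33$\\
DR2, Union3 \cite{DR2} & $-0.667$ & $-1.09$ & $-0.27$ & $2.15$ & $0.53$ & $0.37$--$0.41$\\
DR2, DES-Dovekie \cite{Dovekie} & $-0.803$ & $-0.72$ & $-0.13$ & $1.66$ & $0.64$ & $0.33$--$0.35$
\end{tabular}
\end{ruledtabular}
\end{table}

For these rows ``sufficiently large'' can be made explicit. If $A\ge100$, then (\ref{kbound}) gives $\kappa<2.16H_0$ and $X_0>0.53$, while $H_0t_0<1.2$. Thus $\ee^{\kappa t_0}<13.5$, and (\ref{X}) gives $X_i<16$. It follows that $A<\neff<A+5$, so every $\neff\ge105$ is attained. In particular, the value $250$ and the central values (\ref{data}) are reproduced by one and the same solution.

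The future of these solutions is also fixed. For $\kappa>0$ we have $F=O(\ee^{-\kappa t})$, so $\sqrt F$ is integrable, and Gr\"onwall's inequality applied to (\ref{fried}) gives $y=O(t)$. The density and pressure of dark energy then become exponentially small compared with the density of dust, and $a\propto t^{2/3}$ at late times. The phantom stage leads to no singularity, and the acceleration is transient.

\section{Conclusion}

We have obtained the action of \cite{AK25} as an exact identity with a unique Gaussian quantization, and we have derived the quantities $n'$ and $n''$ that were left free there. Under one-quantum exchange, a cooling thermal environment keeps suppressed dark energy at $w\le-1$, by the sharp bound (\ref{nogo}). A linear amplifier gives the law (\ref{law}), which crosses $w=-1$ in the direction indicated by DESI and fills exactly the region (\ref{wedge}).

These conclusions rest on the hypotheses (\ref{post}) and (\ref{eos}), which we have not derived. They leave the energy of the excited levels and of the environment out of $\rho_\de$. We have not explained the origin of an inverted environment or the coincidence $\kappa\sim H_0$, and we have not treated cosmological perturbations. Table~\ref{tab} matches central values and is not a likelihood analysis. A direct fit of (\ref{gumbel}) to distance data would test the scheme beyond $w_0$ and $w_a$.

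\begin{thebibliography}{99}
\bibitem{DR1} A.~G.~Adame \emph{et al.} (DESI), arXiv:2404.03002.
\bibitem{DR2} M.~Abdul Karim \emph{et al.} (DESI), Phys. Rev. D \textbf{112}, 083515 (2025), arXiv:2503.14738.
\bibitem{Dovekie} B.~Popovic \emph{et al.} (DES), arXiv:2511.07517.
\bibitem{AK25} A.~Aynbund and V.~V.~Kiselev, \emph{Scalar Field Action under 4D Isotropic Cut-off and its Cosmological Impact}, arXiv:2501.05274.
\bibitem{Kiselev} V.~V.~Kiselev, arXiv:1308.1344.
\bibitem{BK} Ja.~V.~Balitsky and V.~V.~Kiselev, Phys. Rev. D \textbf{90}, 125017 (2014), arXiv:1406.3046.
\bibitem{AK24} A.~Aynbund and V.~V.~Kiselev, arXiv:2411.16181.
\bibitem{Lindblad} G.~Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).
\bibitem{GKS} V.~Gorini, A.~Kossakowski and E.~C.~G.~Sudarshan, J. Math. Phys. \textbf{17}, 821 (1976).
\bibitem{CDD} P.~Chanda, S.~Das and S.~Das, arXiv:2606.04886.
\bibitem{Helgason} S.~Helgason, \emph{The Radon Transform}, 2nd ed. (Birkh\"auser, Boston, 1999).
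\bibitem{KM} S.~Karlin and J.~McGregor, Pacific J. Math. \textbf{9}, 1109 (1959).
\bibitem{KK} J.~Keilson and A.~Kester, Stoch. Process. Appl. \textbf{7}, 179 (1978).
\bibitem{DLP} J.~Ding, E.~Lubetzky and Y.~Peres, arXiv:0801.2625.
\bibitem{Kendall} D.~G.~Kendall, Ann. Math. Statist. \textbf{19}, 1 (1948).
\bibitem{STT} K.~Shimoda, H.~Takahasi and C.~H.~Townes, J. Phys. Soc. Jpn. \textbf{12}, 686 (1957).
\bibitem{GJ} J.~Glimm and A.~Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed. (Springer, New York, 1987), Chap.~6.
\bibitem{Davies} E.~B.~Davies, Commun. Math. Phys. \textbf{39}, 91 (1974).
\end{thebibliography}

\end{document}
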